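\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\linf}{\lambda_{\mathrm{inf}}}
\newcommand{\lsup}{\lambda_{\mathrm{sup}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Time averaging for nonautonomous/random linear parabolic equations by a single entropy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mierczy\'nski and Shen bounded the principal spectrum and the principal Lyapunov exponent of a linear parabolic equation from below by principal eigenvalues of time-averaged equations, and determined when equality holds. We give a short proof of their results in full, for Dirichlet, Neumann and time dependent oblique Robin conditions. The bounds and the equality cases follow from one estimate, obtained by integrating the logarithm of a solution against an explicit time dependent probability density. Globally positive solutions and exponential separation are not used.
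\end{abstract}

\section{Introduction}

The exponential growth of positive solutions of a linear parabolic equation is measured by the principal eigenvalue when the coefficients do not depend on time. For general or random time dependence it is measured by the principal spectrum or the principal Lyapunov exponent (see \cite{MSbook,Survey}). These quantities can rarely be computed, so one compares them with the principal eigenvalue of an averaged equation.

Let $D\subset\RR^N$ and $Lu=\sum_{i,j}a_{ij}(x)\p_i\p_ju+\sum_ia_i(x)\p_iu$. We consider the nonautonomous problem
\begin{equation}\label{eq:na}
u_t=Lu+c(t,x)u\ \text{ in }D,\qquad \mathcal B_{d(t,\cdot)}u=0\ \text{ on }\p D,
\end{equation}
and the random problem
\begin{equation}\label{eq:ra}
u_t=Lu+c(\theta_t\omega,x)u\ \text{ in }D,\qquad \mathcal B_{d(\theta_t\omega,\cdot)}u=0\ \text{ on }\p D.
\end{equation}
Here $\mathcal B_du$ is $u$ (Dirichlet), $b(x)\cdot\nabla u$ (Neumann) or $b(x)\cdot\nabla u+du$ (Robin), and we set $d=0$ in the first two cases. In \eqref{eq:ra}, $(\theta_t)_{t\in\RR}$ is an ergodic, measurable, measure preserving flow on a probability space $(\Omega,\mathcal F,\PP)$, and $c,d$ are measurable in $\omega$. We write $y^\omega=(c^\omega,d^\omega)$, where $c^\omega(t,x)=c(\theta_t\omega,x)$ and $d^\omega(t,x)=d(\theta_t\omega,x)$.

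For a pair of coefficients $y$, let $y\cdot t$ be its translate by time $t$ and $U_y(t,s)$ its solution operator. Let $Y$ be the closure, under locally uniform convergence, of $\{(c,d)\cdot t:t\in\RR\}$ for \eqref{eq:na} and of $\{y^\omega:\omega\in\Omega\}$ for \eqref{eq:ra}. Our hypotheses are those of \cite{MS}.
\begin{itemize}
\item[(A1)] $D$ is a bounded domain of class $C^{3+\alpha}$, $\alpha>0$, with outer unit normal $\nu$.
\item[(A2)] $a_{ij},a_i\in C^2(\bar D)$ and $b\in C^2(\p D,\RR^N)$.
\item[(A3)] $c$, or the family of all $c^\omega$, is bounded in $C^{2+\alpha,1+\alpha}(\RR\times\bar D)$.
\item[(A4)] $d$, or the family of all $d^\omega$, is bounded in $C^{2+\alpha,3+\alpha}(\RR\times\p D)$.
\item[(A5)] $a=(a_{ij})$ is symmetric and $\xi\cdot a\xi\ge\alpha_0|\xi|^2$, where $\alpha_0>0$.
\item[(A6)] $b\cdot\nu>0$ on $\p D$.
\item[(A7)] $y\mapsto U_y(t,0)$ is continuous on $Y$ in the operator norm of $L_2(D)$, uniformly for bounded $t\ge0$.
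\end{itemize}
In (A3) and (A4) the first exponent refers to $t$ and the second to $x$.

An \emph{averaged function} $(\hat c,\hat d)$ for \eqref{eq:na} is any uniform limit of means
\begin{equation}\label{eq:means}
\frac1{T_n-S_n}\int_{S_n}^{T_n}(c(t,\cdot),d(t,\cdot))\,dt,\qquad T_n-S_n\to\infty.
\end{equation}
For \eqref{eq:ra} it is $\int_\Omega(c(\omega,\cdot),d(\omega,\cdot))\,d\PP$. In either case $\hat c$ is Lipschitz and $\hat d\in C^2(\p D)$. We denote by $\lambda(\hat c,\hat d)$ the principal eigenvalue of $L+\hat c$ under the condition $\mathcal B_{\hat d}u=0$. Let $\linf$ and $\lsup$ be the endpoints of the principal spectrum of \eqref{eq:na}, and $\lambda(c,d)$ the principal Lyapunov exponent of \eqref{eq:ra} (Definition~\ref{def}). We prove the main results of Mierczy\'nski and Shen \cite{MS}, which are stated fully in Theorems~\ref{thm1} and~\ref{thm2}.

{\em
\begin{itemize}
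\item[1)] For \eqref{eq:na}, $\lambda(\hat c,\hat d)$ is at most $\linf$ for some averaged function, and at most $\lsup$ for all of them. For uniquely ergodic and minimal coefficients $\linf=\lsup$, and this number equals $\lambda(\hat c,\hat d)$ exactly when $c=c_1(x)+c_2(t)$ and $d$ is independent of time.
\item[2)] For \eqref{eq:ra}, $\lambda(\hat c,\hat d)\le\lambda(c,d)$. Equality holds exactly when, almost surely, $c=c_1(x)+c_2(\theta_t\omega)$ and $d$ depends on $x$ alone.
\end{itemize}}

For time independent boundary conditions these results go back to Hutson, Shen and Vickers \cite{HSV} and to \cite{MS03}. The proof in \cite{MS} constructs globally positive solutions from the exponential separation theorem of \cite{PT}. It then takes their geometric means in time and uses uniform estimates of second derivatives to extract a limiting supersolution. The equality case needs a second argument, based on ergodic theorems for the derivatives of these solutions and again on exponential separation. Recently Li, Lou and Wang \cite[Theorem 1.3(i)]{LLW} obtained related inequalities for symmetric Neumann problems, also in terms of globally positive solutions.

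Our proof uses none of these steps. Let $\phi$ and $\psi$ be the principal eigenfunctions of the averaged elliptic problem and of its adjoint, and let $u$ be the solution starting from $\phi$. The mean of $\ln(u/\phi)$ with respect to the probability density $\phi\psi$ grows at the rate $\lambda(\hat c,\hat d)$, plus a term of time average zero, plus a Dirichlet integral. This gives the inequalities. Now shift the density by an amount $\eps$ towards the places that are momentarily more favorable than on average. The gain is of order $\eps$, while the Dirichlet integral limits the loss to order $\eps^2$. This gives the equality cases. Both steps are one computation (Proposition~\ref{prop:key}).

Several of the ideas are borrowed. Bounding a principal eigenvalue by integrating $Lu/u$ against a probability measure is due to Donsker and Varadhan \cite{DV}. Division by $\phi$ is Doob's transform, and the weight $\phi\psi$ is that of the general relative entropy method \cite{MMP}. The closest computation we know is that of Liu, Lou, Peng and Zhou \cite[Lemma 2.1]{LLPZ}. They use the product of the direct and adjoint \emph{periodic} eigenfunctions as a weight, and their results include the periodic case of 1) for symmetric operators. Adding a small cross term to an entropy is familiar from hypocoercivity \cite{Vil}. Our contribution is the explicit perturbed density \eqref{eq:q}, which detects strict inequality directly from the coefficients.

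Section~\ref{sec:pre} fixes notation and states the classical facts we use. Section~\ref{sec:spec} defines the growth rates and shows that they are limits in the ergodic cases; only there is (A7) needed. Section~\ref{sec:avg} proves 1) and 2).

\section{Elementary facts and notation}\label{sec:pre}

The norm and inner product of $L_2(D)$ are $\norm\cdot$ and $\langle\cdot,\cdot\rangle$. Let $X=C^1(\bar D)$, with zero boundary values imposed in the Dirichlet case, and let $X^{++}$ be the interior of its nonnegative cone. Thus $v\in X^{++}$ means that $v>0$ in $D$ and $\p v/\p\nu<0$ on $\p D$ in the Dirichlet case, and that $v>0$ on $\bar D$ otherwise. Fix $\e\in X^{++}$ with $\norm\e=1$. Then $|v|\le C\norm v_X\,\e$ for $v\in X$, and
\begin{equation}\label{eq:order}
\text{each compact subset of $X^{++}$ lies between two positive multiples of $\e$.}
\end{equation}

From the theory of linear equations we need $L_p$ solvability and regularity \cite[Sections 14, 15]{Am84}, the strong maximum principle with Hopf's lemma \cite[Chapter 3]{PW}, and the elliptic theory of \cite{Am83} (in particular Theorem 12.1 there). We use them in the following form.
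\begin{itemize}
\item[(P)] Let $y$ satisfy (A3) and (A4). For $u_0\in L_2(D)$ the unique solution $u=U_y(\cdot,s)u_0$ lies in $C((s,\infty),W^2_p)\cap C^1((s,\infty),L_p)$ for all $1<p<\infty$. It is continuous on $[s,\infty)\times\bar D$ if $u_0\in X$. For $t>s$ the operator $U_y(t,s)\colon L_2(D)\to X$ is compact and sends nonzero nonnegative functions into $X^{++}$. The comparison principle holds.
\item[(E)] Consider a uniformly elliptic operator with coefficients in $C(\bar D)$, under the Dirichlet condition or an outward oblique condition with $C^1$ coefficients. Exactly one of its eigenvalues, the principal one, has a positive eigenfunction. This eigenfunction lies in $X^{++}\cap W^2_p$ for all $p<\infty$. The operator generates a positive analytic semigroup on $L_2(D)$, which at positive times maps $L_2(D)$ boundedly into $X$.
\end{itemize}
No sign condition on $d$ is needed. Indeed, if $\chi\in C^3(\bar D)$ and $\nabla\chi=\nu$ on $\p D$, the substitution $u=e^{M\chi}\tilde u$ replaces $d$ by $d+Mb\cdot\nu$, which is positive for large $M$.

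We pass to divergence form by the classical device of adding a skew matrix to $a$. In the Neumann and Robin cases put $\beta=(\nu\cdot a\nu)/(b\cdot\nu)>0$, so that $\tau=\beta b-a\nu$ is tangent to $\p D$. Extend $\nu$ and $\tau$ to $C^2$ fields on $\bar D$ and put $A=a+\nu\tau^\top-\tau\nu^\top$. Then
\begin{equation}\label{eq:conormal}
\nu\cdot A\xi=\beta\,b\cdot\xi\quad\text{on }\p D,\qquad \xi\in\RR^N.
\end{equation}
In the Dirichlet case put $A=a$ and $\beta=0$. With $g_j=a_j-\sum_i\p_iA_{ij}\in C^1(\bar D)$, we have in all cases
\[
Lu=\dv(A\nabla u)+g\cdot\nabla u,\qquad \xi\cdot A\xi\ge\alpha_0|\xi|^2.
\]
For time independent $(\hat c,\hat d)\in C(\bar D)\times C^1(\p D)$, the \emph{adjoint problem} has the operator $L^*+\hat c$, where $L^*v=\dv(A^\top\nabla v-vg)$. Its boundary condition is $v=0$ in the Dirichlet case and $\nu\cdot(A^\top\nabla v-vg)+\beta\hat dv=0$ otherwise. It is covered by (E).

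\begin{lemma}\label{lem:adj}
The problem $(L+\hat c,\mathcal B_{\hat d})$ and its adjoint generate mutually adjoint semigroups and have the same principal eigenvalue. If $\phi,\psi$ are their principal eigenfunctions, then the field
\[
J=\psi A\nabla\phi-\phi(A^\top\nabla\psi-\psi g)
\]
satisfies $\dv J=0$ in $D$ and $J\cdot\nu=0$ on $\p D$.
\end{lemma}

\begin{proof}
For any $\phi,\psi\in W^2_2$ satisfying the respective boundary conditions, we have $\dv J=\psi L\phi-\phi L^*\psi$ and $J\cdot\nu=0$. Hence $\langle L\phi,\psi\rangle=\langle\phi,L^*\psi\rangle$, so the semigroups are adjoint. For the principal eigenfunctions $\langle\phi,\psi\rangle>0$. Thus the two eigenvalues agree, and then $\dv J=0$.
\end{proof}

By the Arzel\`a--Ascoli theorem, $Y$ is a compact metrizable space. Its elements inherit the bounds in (A3) and (A4), and translation is a continuous flow on it. The pair $(c,d)$ in \eqref{eq:na} is \emph{uniquely ergodic} if this flow has only one invariant probability measure, and \emph{minimal} if all its orbits are dense. We treat the following two \emph{ergodic cases} together.
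\begin{itemize}
\item[(U)] Problem \eqref{eq:na} with $(c,d)$ uniquely ergodic. Here $\mu$ is the invariant measure, $y=(c,d)$, and $\lim$ refers to $T-S\to\infty$.
\item[(R)] Problem \eqref{eq:ra}. Here $\mu$ is the distribution of $y^\omega$, $y=y^\omega$ for almost any $\omega$, and $\lim$ refers to $S=0$, $T\to\infty$.
\end{itemize}
The map $\omega\mapsto y^\omega$ is measurable because point evaluations generate the Borel sets of $Y$. In both cases $\mu$ is invariant and
\begin{equation}\label{eq:erg}
\lim\frac1{T-S}\int_S^TG(y\cdot t)\,dt=\int_YG\,d\mu\qquad\text{for all }G\in C(Y).
\end{equation}
In case (U) this holds because every weak limit of the empirical measures is invariant. In case (R) it is Birkhoff's theorem, applied to a countable dense subset of $C(Y)$. In both cases the averaged function is therefore unique, and
\begin{equation}\label{eq:hat}
(\hat c,\hat d)=\int_Y(\tilde c(0,\cdot),\tilde d(0,\cdot))\,d\mu(\tilde c,\tilde d).
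\end{equation}

\section{Principal spectrum and principal Lyapunov exponent}\label{sec:spec}

\begin{definition}\label{def}
Put $\Lambda_y(S,T)=\ln\norm{U_y(T,S)\e}$. For \eqref{eq:na}, $\linf$ and $\lsup$ are the lower and upper limits of $\Lambda_{(c,d)}(S,T)/(T-S)$ as $T-S\to\infty$. For \eqref{eq:ra}, $\lambda(c,d)$ is the almost sure limit of $\Lambda_{y^\omega}(0,T)/T$ as $T\to\infty$.
\end{definition}

\begin{remark}\label{rem:def}
By \eqref{eq:order} and positivity, replacing $\e$ by initial values from a compact subset of $X^{++}$ changes $\Lambda_y$ by a bounded amount. The definitions in \cite{MS} use the initial value $w(y\cdot S)$ for a particular continuous map $w\colon Y\to X^{++}$. Any such map has compact range, so the numbers defined there are the ones defined here.
\end{remark}

The existence of the limit follows from an estimate of Harnack type. Much more general estimates of this kind are known \cite{Hu,HPS}, but the one we need has a short proof.

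\begin{lemma}\label{lem:har}
There is $K\ge1$ such that, for $y\in Y$, $t\in\RR$ and $0\le v\in L_2(D)$,
\[
K^{-1}\langle v,\e\rangle\,\e\le U_y(t+1,t)v\le K\langle v,\e\rangle\,\e.
\]
\end{lemma}

\begin{proof}
Let $M$ bound $|c|$ and $|d|$. Let $P^\pm$ be the semigroups for the constant coefficients $(\pm M,\mp M)$, with $d=0$ retained outside the Robin case. By comparison,
\begin{equation}\label{eq:comp}
P^-(s)v\le U_y(t+s,t)v\le P^+(s)v\qquad(s\ge0).
\end{equation}
So it suffices to estimate $Q^2v$, where $Q=P^\pm(1/2)$ and $\langle v,\e\rangle=1$. By Lemma~\ref{lem:adj} and (E), $Q^*$ is positive, maps $L_2(D)$ boundedly into $X$, and has an eigenfunction in $X^{++}$ with positive eigenvalue. Hence $|Q^*h|\le C\norm h\,\e$ and $Q^*\e\ge\delta\e$ for some $C,\delta>0$. It follows that $Qv$ belongs to
\[
W=\{h\ge0:\ \norm h\le C,\ \langle h,\e\rangle\ge\delta\}.
\]
This set is weakly compact and omits $0$. By (P), $QW$ is a compact subset of $X^{++}$, and \eqref{eq:order} applies.
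\end{proof}

\begin{proposition}\label{prop:lim}
In both ergodic cases $\lambda=\lim\Lambda_y(S,T)/(T-S)$ exists. Thus $\linf=\lsup$ in case \textup{(U)}. In case \textup{(R)} the limit is nonrandom.
\end{proposition}

\begin{proof}
The function $G_r(y)=\Lambda_y(0,r)$ is continuous on $Y$ by (A7). By \eqref{eq:comp} it is bounded uniformly for bounded $r\ge0$. For $t\ge S+1$, Lemma~\ref{lem:har} places $U_y(t,S)\e/\norm{U_y(t,S)\e}$ between $K^{-2}\e$ and $K^2\e$. Applying $U_y(t+r,t)$ gives
\begin{equation}\label{eq:add}
|\Lambda_y(S,t+r)-\Lambda_y(S,t)-G_r(y\cdot t)|\le2\ln K.
\end{equation}
Fix $r>0$ and integrate over $S+1\le t\le T$. The first two terms contribute
\[
\int_T^{T+r}\Lambda_y(S,t)\,dt-\int_{S+1}^{S+1+r}\Lambda_y(S,t)\,dt=r\Lambda_y(S,T)+O_r(1),
\]
by \eqref{eq:add} and the bound on $G_s$ for $s\le r+1$. By \eqref{eq:erg}, the upper and lower limits of $\Lambda_y(S,T)/(T-S)$ are then both within $2r^{-1}\ln K$ of $r^{-1}\int_YG_r\,d\mu$. Let $r\to\infty$.
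\end{proof}

\section{Time averaging}\label{sec:avg}

The next two statements are Theorems 6.1 and 6.2 of \cite{MS}.

\begin{theorem}\label{thm1}
\begin{itemize}
\item[\rm(1)] For \eqref{eq:na}, some averaged function satisfies $\lambda(\hat c,\hat d)\le\linf$, and every averaged function satisfies $\lambda(\hat c,\hat d)\le\lsup$.
\item[\rm(2)] For \eqref{eq:ra}, $\lambda(\hat c,\hat d)\le\lambda(c,d)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
\begin{itemize}
\item[\rm(1)] For \eqref{eq:na} with $(c,d)$ uniquely ergodic and minimal, the averaged function is unique and $\linf=\lsup$. This number equals $\lambda(\hat c,\hat d)$ if and only if $c(t,x)=c_1(x)+c_2(t)$ and $d(t,x)=d_1(x)$ for some $c_1,c_2,d_1$.
\item[\rm(2)] For \eqref{eq:ra}, $\lambda(c,d)=\lambda(\hat c,\hat d)$ if and only if there are $c_1,c_2,d_1$ and a set $\Omega^*$ of probability one such that $c(\theta_t\omega,x)=c_1(x)+c_2(\theta_t\omega)$ on $\bar D$ and $d(\theta_t\omega,x)=d_1(x)$ on $\p D$ for all $\omega\in\Omega^*$ and $t\in\RR$.
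\end{itemize}
\end{theorem}

Fix an averaged function $(\hat c,\hat d)$ and write $\hat\lambda=\lambda(\hat c,\hat d)$. Take $\phi,\psi,J$ from Lemma~\ref{lem:adj}, normalized so that $\rho=\phi\psi$ has integral one. For $\zeta\in C^1(\bar D)$ define $F_\zeta\in C(Y)$ by
\begin{equation}\label{eq:F}
F_\zeta(\tilde c,\tilde d)=\int_D(\tilde c(0,\cdot)-\hat c)\,\zeta\rho\,dx-\int_{\p D}(\tilde d(0,\cdot)-\hat d)\,\zeta\rho\beta\,d\sigma,
\end{equation}
where $\sigma$ is surface measure. In particular, $F_1$ corresponds to $\zeta\equiv1$. Let $\mathcal Z$ be the set of $\zeta\in C^1(\bar D)$ with $\int_D\zeta\rho\,dx=0$; in the Dirichlet case we also require $\supp\zeta\subset D$.

\begin{proposition}\label{prop:key}
For each $\zeta\in\mathcal Z$ there are $\eps_0,C>0$ such that, for all $y\in Y$, $S<T$ and $0\le\eps\le\eps_0$,
\[
\ln\bigl(2\norm\psi\,\norm{U_y(T,S)\phi}\bigr)\ge\int_S^T\bigl(\hat\lambda+F_1(y\cdot t)+\eps F_\zeta(y\cdot t)^2-C\eps^2\bigr)\,dt.
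\]
\end{proposition}

\begin{proof}
Write $y=(\tilde c,\tilde d)$, $u(t)=U_y(t,S)\phi$ and $z=\ln(u/\phi)$. Then $z(S)=0$, and $z$ is continuous and bounded on $[S,T]\times D$. In the Neumann and Robin cases this holds because $u$ and $\phi$ are continuous and positive up to the boundary. In the Dirichlet case, compare $u$ with $e^{\pm M(t-S)}\phi$, where $M=|\hat\lambda|+\sup|\tilde c-\hat c|$.

\emph{The equation for $z$.} The product rule gives
\[
\psi\,(L+\hat c-\hat\lambda)(\phi h)=\dv(\rho A\nabla h)+J\cdot\nabla h.
\]
Take $h=e^z$, divide by $h$ and use $\dv J=0$. For $t>S$ this yields
\begin{equation}\label{eq:z}
\rho z_t=\dv\Phi+\rho\,\bigl(\nabla z\cdot A\nabla z+\hat\lambda+\tilde c-\hat c\bigr),\qquad \Phi=\rho A\nabla z+zJ.
\end{equation}
We may integrate by parts against $\Phi$ up to the boundary. Indeed, at fixed $t$ the field $\phi\nabla z=e^{-z}\nabla u-\nabla\phi$ is bounded, and $\psi$ and $|J|$ are bounded by multiples of $\phi$. Hence $\rho|\nabla z|^2$ is bounded, and $\Phi=\psi A(e^{-z}\nabla u-\nabla\phi)+zJ$ belongs to $W^1_p(D)$ for all $p<\infty$. Moreover,
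\begin{equation}\label{eq:flux}
\Phi\cdot\nu=-\rho\beta\,(\tilde d-\hat d)\quad\text{on }\p D.
\end{equation}
In the Dirichlet case both sides vanish. Otherwise this follows from $J\cdot\nu=0$, \eqref{eq:conormal} and $b\cdot\nabla z=\hat d-\tilde d$.

\emph{The density.} Put
\begin{equation}\label{eq:q}
f(t)=F_\zeta(y\cdot t),\qquad q(t,x)=1+\eps f(t)\zeta(x),\qquad H(t)=\int_Dz\,q\rho\,dx.
\end{equation}
By (A3) and (A4), $f$ and $f'$ are bounded independently of $y$. Choose $\eps_0$ so that $\frac12\le q\le2$ for $0\le\eps\le\eps_0$. Since $\zeta\in\mathcal Z$, $q\rho$ is a probability density at each time. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
H(T)\le\ln\int_Dq(T)\,\psi\,u(T)\,dx\le\ln\bigl(2\norm\psi\,\norm{u(T)}\bigr).
\end{equation}

\emph{The growth of $H$.} The function $H$ is continuous on $[S,T]$ with $H(S)=0$. It is $C^1$ for $t>S$, because $\rho z_t=\psi e^{-z}u_t$. Multiply \eqref{eq:z} by $q$ and integrate by parts. By \eqref{eq:flux}, the terms containing $\tilde c-\hat c$ and $\tilde d-\hat d$ add up to $F_{q(t)}(y\cdot t)=F_1(y\cdot t)+\eps f^2$. Therefore
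\begin{equation}\label{eq:H}
H'=\hat\lambda+F_1(y\cdot t)+\eps f^2+\int_Dq\rho\,\nabla z\cdot A\nabla z\,dx+\eps R,
\end{equation}
where
\[
R=\int_D(f'\zeta\rho-fJ\cdot\nabla\zeta)\,z\,dx-f\int_D\rho\,\nabla\zeta\cdot A\nabla z\,dx.
\]
In the Dirichlet case let $D_0\Subset D$ be a smooth connected open set containing $\supp\zeta$. Otherwise let $D_0=D$. In either case $\delta=\frac12\alpha_0\inf_{D_0}\rho$ is positive. Both $\zeta\rho$ and $J\cdot\nabla\zeta$ have integral zero, the latter by Lemma~\ref{lem:adj}. So $R$ does not change when we subtract from $z$ its mean over $D_0$. Poincar\'e's inequality then gives $|R|\le C_1m$, where $m=\norm{\nabla z}_{L_2(D_0)}$ and $C_1>0$ is independent of $y$, $S$, $t$ and $\eps$. Thus the sum of the last two terms of \eqref{eq:H} is at least
\[
\delta m^2-\eps C_1m\ge-\frac{C_1^2}{4\delta}\,\eps^2.
\]
Integrate \eqref{eq:H} from $S$ to $T$ and apply \eqref{eq:jensen}.
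\end{proof}

By Remark~\ref{rem:def}, the growth rates may be computed with $\phi$ in place of $\e$. In the ergodic cases $\int_YF_1\,d\mu=0$ by \eqref{eq:hat}. Dividing the estimate of Proposition~\ref{prop:key} by $T-S$ and using \eqref{eq:erg}, we find that the number $\lambda$ of Proposition~\ref{prop:lim} satisfies
\begin{equation}\label{eq:gap}
\lambda\ge\hat\lambda+\eps\int_YF_\zeta^2\,d\mu-C\eps^2\qquad(\zeta\in\mathcal Z,\ 0\le\eps\le\eps_0),
\end{equation}
with $\eps_0$ and $C$ depending on $\zeta$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
(1) Suppose that the means \eqref{eq:means} converge to $(\hat c,\hat d)$. By \eqref{eq:F}, the mean of $F_1((c,d)\cdot t)$ over $[S_n,T_n]$ tends to zero. Proposition~\ref{prop:key} with $\eps=0$ gives
\[
\lambda(\hat c,\hat d)\le\liminf_{n\to\infty}\frac{\Lambda_{(c,d)}(S_n,T_n)}{T_n-S_n}\le\lsup.
\]
Now choose $S_n,T_n$ along which the quotient tends to $\linf$. By the Arzel\`a--Ascoli theorem the means converge along a subsequence, and their limit satisfies $\lambda(\hat c,\hat d)\le\linf$.

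(2) Take $\eps=0$ in \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The first sentence of (1) is contained in \eqref{eq:hat} and Proposition~\ref{prop:lim}. We prove the two equivalences together.

Suppose that $\lambda=\hat\lambda$. Dividing \eqref{eq:gap} by $\eps$ and letting $\eps\to0$ gives $\int_YF_\zeta^2\,d\mu=0$. By continuity, every $F_\zeta$ with $\zeta\in\mathcal Z$ vanishes on $Y_0=\supp\mu$.

Let $(\tilde c,\tilde d)\in Y_0$. Every function in $C^1_c(D)$ with integral zero has the form $\zeta\rho$ with $\zeta\in\mathcal Z$. Hence $\tilde c(0,\cdot)-\hat c$ is constant, and the first integral in \eqref{eq:F} vanishes for all $\zeta\in\mathcal Z$. In the Robin case, extend $\tilde d(0,\cdot)-\hat d$ to a $C^1$ function on $\bar D$, and add a multiple of an interior bump function to obtain $\zeta\in\mathcal Z$. Then $\int_{\p D}(\tilde d(0,\cdot)-\hat d)^2\rho\beta\,d\sigma=0$, so $\tilde d(0,\cdot)=\hat d$. The constant $\tilde c(0,\cdot)-\hat c$ must now equal $F_1(\tilde c,\tilde d)$. As $Y_0$ is invariant, each $y=(\tilde c,\tilde d)\in Y_0$ satisfies
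\begin{equation}\label{eq:sep}
\tilde c(t,x)=\hat c(x)+F_1(y\cdot t),\qquad \tilde d(t,x)=\hat d(x)\qquad\text{for all }t\text{ and }x.
\end{equation}
In (1), minimality gives $Y_0=Y$, which contains $(c,d)$. In (2), take $\Omega^*=\{\omega:y^\omega\in Y_0\}$ and $c_2(\omega)=F_1(y^\omega)$.

Conversely, suppose that the coefficients have the stated form. Averaging shows that $\hat c-c_1$ is constant and $\hat d=d_1$. So \eqref{eq:sep} holds for $y=(c,d)$ in (1), and for $y=y^\omega$, $\omega\in\Omega^*$, in (2). Then
\[
U_y(T,S)\phi=\exp\Bigl(\int_S^T\bigl(\hat\lambda+F_1(y\cdot t)\bigr)\,dt\Bigr)\phi,
\]
and \eqref{eq:erg} gives $\lambda=\hat\lambda+\int_YF_1\,d\mu=\hat\lambda$.
\end{proof}

\end{document}
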